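\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dA}{\,dA}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Sol}{\mathfrak S}
\newcommand{\Cauchy}{\mathcal C}
\newcommand{\Beurling}{\mathcal B}
\newcommand{\Res}{\mathcal R}

\title[Exact smoothness for David-type Beltrami equations]
{The exact order of smoothness for David-type Beltrami equations}
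\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how smoothly the principal solution of a David-type Beltrami
equation depends on its coefficient, in Matsuda's Orlicz coordinates. If $K$
denotes the distortion, the condition $e^{qK}\in L^1$ guarantees local
$C^{k,\alpha}$ dependence with values in $W^{1,2}_{\loc}(\C)$ exactly when
$q>2(k+\alpha)+1$. In particular, the threshold for $C^{1,1}$ dependence is
$q>5$, which answers a question left open by Matsuda in the negative. For every
$q>0$ we also find the optimal order of smoothness in the uniform norm, in
$W^{1,r}$ for $r<2$, and in the Orlicz--Sobolev scale $L^2\log^aL$. Except for
one value of $a$, we compute the modulus of smoothness at the critical order up
to constant factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a measurable function of bounded support with $|\mu|<1$ almost
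everywhere, and put $K_\mu=(1+|\mu|)/(1-|\mu|)$. When $K_\mu$ is bounded, the
Beltrami equation
\[
  \dbar f=\mu\,\partial f
\]
has a unique principal solution $f^\mu(z)=z+O(1/z)$, which is a holomorphic
function of $\mu$ \cite{AB}. David \cite{David} showed that a principal solution
still exists if $e^{qK_\mu}$ is locally integrable for some $q>0$. The exponent
$q$ then governs its regularity. Astala, Gill, Rohde and Saksman \cite{AGRS}
proved that $|Df^\mu|^2\log^a(e+|Df^\mu|)$ is locally integrable for $a<q-1$, and
that this range is optimal.

Matsuda \cite{Mat} recently studied the dependence of these solutions on the
coefficient. Let $\U\subset\C$ be a bounded domain, and let $L^\Phi$ be the
Orlicz space of complex functions vanishing off $\U$, where $\Phi(s)=e^s-s-1$.
Its Luxemburg norm is $\|\cdot\|_\Phi$. He observed that
\[
  \mu=F(\nu)=\frac{\nu}{1+\sqrt{1+|\nu|^2}},\qquad \nu\in L^\Phi,
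\]
runs through all David coefficients vanishing off $\U$. We write
$K_\nu=K_{F(\nu)}$ and $\Sol(\nu)=f^{F(\nu)}$, and set
\[
  q(\nu)=\sup\Bigl\{q>0:\int_\U e^{qK_\nu}\dA<\infty\Bigr\},\qquad
  \mathscr D_\Lambda=\{\nu\in L^\Phi:2q(\nu)>\Lambda\}.
\]
The index called $p(\nu)$ in \cite{Mat} is $2q(\nu)$.

The main theorem of \cite{Mat} states that
$\Sol:\mathscr D_\Lambda\to W^{1,2}_{\loc}(\C)$ is locally real $C^{1,1}$ if
$\Lambda>2\max\{p_{\mathrm{res}},8\}$. Here $p_{\mathrm{res}}$ is an unspecified
constant from a resolvent estimate in \cite{AIM}. Matsuda also proved that the
restriction of $\Sol$ to the Orlicz heart $\{q(\nu)=\infty\}$ is $C^\infty$. At
the end of \cite[Section~4]{Mat} he left open whether $q(\nu)>1$, which places
each solution in $W^{1,2}_{\loc}$, is enough for $C^{1,1}$ dependence. Our first
result gives the exact threshold for every order of smoothness. Throughout,
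$k\ge0$ is an integer, $0\le\alpha\le1$, and $k+\alpha>0$.

\begin{introthm}\label{A}
The map $\Sol:\mathscr D_\Lambda\to W^{1,2}_{\loc}(\C)$ is locally real
$C^{k,\alpha}$ if and only if $\Lambda\ge4(k+\alpha)+2$. In particular, it is
locally $C^{1,1}$ exactly when $\Lambda\ge10$, and it is Fr\'echet
differentiable exactly when $\Lambda\ge6$.
\end{introthm}

In terms of moments, $e^{qK_\nu}\in L^1(\U)$ guarantees $C^{1,1}$ regularity
near $\nu$ for every $q>5$ and for no $q\le5$.

To cover all David coefficients we need other target spaces. Let
$B\supset\overline\U$ be a disk. For $a\in\R$, let $W_a(B)$ consist of the
functions $V\in W^{1,1}(B)$ with $|DV|^2\log^a(e+|DV|)\in L^1(B)$, so that
$W_0(B)=W^{1,2}(B)$. The letter $X$ always denotes one of the following spaces,
to which we attach an exponent:
\[
  \sigma_X(q)=
  \begin{cases}
    \min\{q,\ (q-1-a)/2\}, & X=W_a(B),\quad a\in\R,\\
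    q, & X=W^{1,r}(B),\quad 1\le r<2,\\
    q/2, & X=C(\overline B).
  \end{cases}
\]

\begin{introthm}[Theorems \ref{thm:regularity} and \ref{thm:obstruction}]\label{B}
The map $\Sol$ is locally real $C^{k,\alpha}$ with values in $X$ on the open set
$\{\nu\in L^\Phi:\sigma_X(q(\nu))>k+\alpha\}$. Conversely, let $0<q<\infty$ and
$\sigma=\sigma_X(q)>0$. There is a parameter $\nu$ with $q(\nu)=q$ at which no
polynomial $P$ satisfies $\|\Sol(\nu+h)-P(h)\|_X=O(\|h\|_\Phi^\sigma)$ as
$h\to0$.
\end{introthm}

The critical order itself is attained when the moment of order $q$ is finite.
Write
\[
  \Delta_h^m\Sol(\nu)=\sum_{j=0}^m(-1)^{m-j}\binom mj\Sol(\nu+jh).
\]

\begin{introthm}[Main Theorem \ref{thm:main} and Theorem \ref{thm:obstruction}]\label{C}
Let $0<q<\infty$, $\sigma=\sigma_X(q)>0$ and $X\ne W_{-1-q}(B)$. For each integer
$m>\sigma$ and each sufficiently large $M$,
\[
  \sup\Bigl\{\|\Delta_h^m\Sol(\nu)\|_X:\int_\U e^{qK_\nu}\dA\le M,\
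  \|h\|_\Phi\le\tau\Bigr\}\asymp\tau^\sigma\qquad(\tau\to0).
\]
\end{introthm}

The excluded space is the one where the two terms in the minimum coincide. For
it we prove only Theorem~\ref{B}.

A direction $h$ of norm one exceeds $n$ only on a set of area $O(e^{-n})$. We
show that changing the coefficient on such a set moves the solution by
$O(n^{-\sigma})$ in $X$. Once that set is removed from the support of $h$, the
curve $t\mapsto\Sol(\nu+th)$ extends holomorphically to a disk of radius about
$1/n$. Smoothness of order $\sigma$ then follows by Bernstein's classical dyadic
argument. For the converse we perturb radial maps similar to those in
\cite{AGRS}, in a way that makes the solution explicit.

The main analytic input is the quasiconvexity of the Burkholder--\v Sver\'ak
function, recently proved by Agazzi et al.\ \cite{SHIT1}. We turn it into an
endpoint estimate for the inhomogeneous Beltrami equation. Burkholder integrals
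were applied to quasiconformal maps in \cite{AIPS}. Our differential inequality
for level sets is in the spirit of Gehring's lemma and \cite{FKZ}, and the
splitting according to the size of $K_\mu$ goes back to \cite{David,AGRS}. As a
by-product we obtain the area distortion estimate of \cite{AGRS} at its critical
exponent, and with it the bounds conjectured by Hirviniemi, Prause and Saksman
\cite{HPS} (Corollary~\ref{cor:area}).

Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:estimates} treats the inhomogeneous equation, and
Section~\ref{sec:stability} deduces the stability estimate.
Section~\ref{sec:variations} proves the positive parts of
Theorems~\ref{A}--\ref{C}, and Section~\ref{sec:obstruction} proves the negative
parts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces}

All Beltrami coefficients vanish off $\U$. We write $|E|$ for area,
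$|DV|=|V_z|+|V_{\bar z}|$, and $J_f$ for the Jacobian. For a function $u$ on $B$
with decreasing rearrangement $u^*$, put
\[
  \|u\|_{[a]}^2=\int_0^{|B|}u^*(x)^2\log^a(e|B|/x)\,dx .
\]
This quantity is equivalent to a norm on $L^2\log^aL(B)$
\cite[Chapter~4, Section~6]{BS}. Thus $W_a(B)$ is a complex Banach space with
norm equivalent to $\|V\|_{L^1(B)}+\|V_z\|_{[a]}+\|V_{\bar z}\|_{[a]}$. It embeds
in $W^{1,r}(B)$ for $r<2$. For $P>2$, the space $W^{1,P}(B)$ embeds in every $X$.
We also use the bound $\int_Be^{|h|}\dA\le C$ for $\|h\|_\Phi\le1$.

A translation and dilation of the plane conjugates principal solutions, preserves
$q(\nu)$, and changes norms and moments by bounded factors. In
Sections~\ref{sec:estimates}--\ref{sec:variations} we therefore assume $|B|=1$.

\subsection{Principal solutions}

Let $Q(t)=t^2/\log(e+t)$.

\begin{theorem}[David, Iwaniec--Martin; see {\cite[Theorem~1.3]{AGRS}}]\label{thm:david}
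If $e^{qK_\mu}\in L^1(\U)$ for some $q>0$, the Beltrami equation has a unique
homeomorphic solution $f^\mu\in W^{1,Q}_{\loc}(\C)$ with $f^\mu(z)=z+O(1/z)$ at
infinity. Every $W^{1,Q}_{\loc}$ solution in a domain is a holomorphic function
of $f^\mu$.
\end{theorem}

By Liouville's theorem, any solution in $W^{1,Q}_{\loc}(\C)$ of the form
$z+O(1/z)$ is therefore equal to $f^\mu$.

Suppose now that $\|\mu\|_\infty<1$. The following facts are classical
\cite{AB,AIM}. Let $\Cauchy$ be the Cauchy transform and
$\Beurling=\partial\Cauchy$ the Beurling transform, an isometry of $L^2(\C)$. Put
$\Res_\mu=(I-\mu\Beurling)^{-1}$. For $H\in L^2$ vanishing off $B$, the function
\[
  V_H=\Cauchy\Res_\mu H\qquad\text{solves}\qquad V_{\bar z}-\mu V_z=H,\quad
  V(z)=O(1/z).
\]
We have $f=f^\mu=z+V_\mu$, and $|f(E)|=\int_EJ_f\dA$ for measurable $E$. The area
theorem gives $|f(B)|\le|B|$.

Near each such $\mu$, the map $\mu\mapsto f^\mu$ is holomorphic from
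$L^\infty(\U)$ to $W^{1,P}(B)$ for some $P>2$, and hence to $X$. Its derivative
in the direction $\dot\mu$ is
\begin{equation}\label{eq:variation}
  V_{\dot\mu f_z}=(\Cauchy\rho)\circ f,\qquad
  \rho\circ f=\frac{\dot\mu}{1-|\mu|^2}\,\frac{f_z}{\overline{f_z}};
\end{equation}
see also \cite[Section~4.1]{Mat}.

\subsection{The quasiconvexity inequality}

For a real-linear map $Az=a_+z+a_-\bar z$ with norm $|A|=|a_+|+|a_-|$, let
$L(A)=\det A$ if $|A|\le1$, and $L(A)=2|a_+|-1$ otherwise.

\begin{theorem}[{\cite[Theorem~1]{SHIT1}}]\label{thm:L}
For every such $A$ and every smooth $\mathbb Z^2$-periodic map
$\varphi:\R^2\to\R^2$, one has $\int_{[0,1]^2}L(A+D\varphi)\dA\ge L(A)$.
\end{theorem}

Note that $L(A)-\det A=(|A|-1)_+(1-|a_+|+|a_-|)$. Take $A=0$ in
Theorem~\ref{thm:L}, rescale, and use $\int\det DV\dA=0$. For
$V\in C_c^\infty(\C)$ and $\lambda>0$ this gives
\begin{equation}\label{eq:level}
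  \int_\C(|DV|-\lambda)_+\bigl(|V_z|-|V_{\bar z}|-\lambda\bigr)\dA\le0 .
\end{equation}
The integrand is continuous in $DV$ and has modulus at most $2|DV|^2$. Each
$DV_H$ is an $L^2$ limit of gradients of test functions, so \eqref{eq:level} also
holds for $V=V_H$.

\subsection{The coordinate map}

Let $d$ be the hyperbolic distance on $\D$, with length element
$2|d\mu|/(1-|\mu|^2)$. Then $\log K_\mu=d(0,\mu)$.

\begin{lemma}[Real and complex increments]\label{lem:F}
For $\xi,h\in\C$,
\begin{equation}\label{eq:real-increment}
  K_{F(\xi+h)}\le K_{F(\xi)}+2|h|,\qquad
  d\bigl(F(\xi),F(\xi+h)\bigr)\le2\log(1+|h|).
\end{equation}
There is an absolute constant $c_0>0$ such that
\[
  \widetilde F_\xi(u,v)=\frac{\xi+u}{1+\sqrt{1+(\xi+u)(\bar\xi+v)}}
\]
is a holomorphic map from $\{|u|,|v|<c_0\}$ to $\D$, with
$\widetilde F_\xi(u,\bar u)=F(\xi+u)$ and
$d(\widetilde F_\xi(u,v),F(\xi))\le\max\{|u|,|v|\}/c_0$.
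\end{lemma}

\begin{proof}
Put $s(\xi)=\sqrt{1+|\xi|^2}$. The first inequality follows from
$K_{F(\xi)}=s(\xi)+|\xi|$. The point $(s(\xi),\xi)$ represents $F(\xi)$ in the
hyperboloid model, so the distance $d$ in \eqref{eq:real-increment} satisfies
\[
  \cosh d=1+\tfrac12\bigl(|h|^2-(s(\xi+h)-s(\xi))^2\bigr).
\]
Hence $2\sinh(d/2)\le|h|$, which gives the second inequality.

Let $s=s(\xi)$, and let $\varepsilon=\max\{|u|,|v|\}$ be small. The radicand in
$\widetilde F_\xi$ is $s^2(1+O(\varepsilon/s))$, so its principal square root is
$s+O(\varepsilon)$. Therefore
$\widetilde F_\xi(u,v)-F(\xi)=O(\varepsilon/s)$. Since
$1-|F(\xi)|^2=2/(1+s)\ge1/s$, the hyperbolic distance is $O(\varepsilon)$.
\end{proof}

\section{Principal estimates for the inhomogeneous equation}\label{sec:estimates}

\subsection{A class of distortions}

Perturbing the parameter slightly worsens the tail of the distortion. The
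following class allows for this. Fix $q>0$, $0<\delta\le1/2$ and $M\ge1$, and put
$q'=(1-\delta)q$. For real $n\ge1$, let $\T_n$ be the set of measurable
$\kappa:B\to[1,\infty)$ with
\begin{equation}\label{eq:class}
  |\{\kappa>y\}|\le M\exp\bigl(-qy\,(1-\delta\min\{1,y/n\})\bigr)\qquad(y\ge1).
\end{equation}
The classes shrink as $n$ increases. Every $\kappa\in\T_n$ satisfies
\begin{equation}\label{eq:Kstar}
  |\{\kappa>y\}|\le Me^{-q'y}\quad(y\ge1),\qquad \kappa^*(x)\le C\log(e/x).
\end{equation}
Define $\psi(t)=t^q$ for $1\le t\le n$ and $\psi(t)=n^q(t/n)^{q'}$ for $t\ge n$.
Then
\begin{equation}\label{eq:psi}
  (t_2/t_1)^{q'}\le\psi(t_2)/\psi(t_1)\le(t_2/t_1)^q\qquad(1\le t_1\le t_2).
\end{equation}

In this section $\|\mu\|_\infty<1$, $K=K_\mu$ belongs to $\T_n$, and $H$ vanishes
off $B$. Constants may depend on $q,\delta,M$ and on the numbers $A\ge1$ and $a$
below. They never depend on $n$ or $\|\mu\|_\infty$.

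\subsection{Energy on small sets}

\begin{lemma}[Energy]\label{lem:energy}
We have $\|K^{-1/2}DV_H\|_{L^2(\C)}\le7\|K^{1/2}H\|_2$.
\end{lemma}

\begin{proof}
Let $V=V_H$. From $\|V_z\|_2=\|V_{\bar z}\|_2=\|\mu V_z+H\|_2$ we get
\[
  \int_\C(1-|\mu|^2)|V_z|^2\dA\le\int_\C\bigl(|H|^2+2|H||V_z|\bigr)\dA .
\]
Since $1-|\mu|^2\ge1/K$, the numbers $x=\|K^{-1/2}V_z\|_2$ and
$y=\|K^{1/2}H\|_2$ satisfy $x^2\le y^2+2xy$. Thus $x\le3y$. Finally,
$|DV|\le2|V_z|+|H|$.
\end{proof}

\begin{proposition}[Decay at the critical rate]\label{prop:decay}
Let $m,N\ge1$. Suppose that $\|K^{1/2}H\|_2\le1$ and
$\|H\|_\infty\le Ae^{2m}$. If $E\subset B$ and $|E|\le Ae^{-N}$, then
\[
  \int_E\frac{|DV_H|^2}{K}\dA\le C\,\frac{\psi(m)}{\psi(N)} .
\]
\end{proposition}

\begin{proof}
Write $V=V_H$ and $u=|DV|$, and put
\[
  I(t)=\int_\C\frac{(u-e^t)_+^2}{K}\dA,\qquad\text{so that}\qquad
  I'(t)=-2e^t\int_\C\frac{(u-e^t)_+}{K}\dA .
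\]
Lemma~\ref{lem:energy} gives $I\le49$. Let $t_1=C_1m$, where $C_1$ is a large
constant, and consider $t\ge t_1$. Then $\|H\|_\infty\le e^t/t$. The equation
gives
\[
  |V_z|-|V_{\bar z}|-u/K=(1+1/K)\bigl(|\mu||V_z|-|V_{\bar z}|\bigr)\ge-2|H| .
\]
Hence \eqref{eq:level} with $\lambda=e^t$ yields
\begin{equation}\label{eq:I1}
  I(t)\le\int_\C(u-e^t)_+\frac uK\dA\le(1+2/t)\,e^t\int_\C(u-e^t)_+\dA .
\end{equation}

We split the last integral at a value $y$ of $K$. Set
\[
  \theta=2t+(q+3)\log t,\qquad
  q_t=q\Bigl(1-\delta\min\Bigl\{1,\frac{\theta}{q'n}\Bigr\}\Bigr),\qquad
  y=\frac\theta{q_t}.
\]
Since $q'\le q_t\le q$, we have $1\le y\le\theta/q'$. So \eqref{eq:class} gives
$|\{K>y\}|\le Me^{-q_ty}=Me^{-\theta}$. By \eqref{eq:Kstar},
\[
  e^{2t}\int_{\{K>y\}}K\dA\le C\theta e^{2t-\theta}\le Ct^{-q-2}.
\]
On $\{K\le y\}$ use the formula for $I'$, and on $\{K>y\}$ use the
Cauchy--Schwarz inequality. This gives
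\[
  e^t\int_\C(u-e^t)_+\dA\le-\frac y2I'+C\bigl(I\,t^{-q-2}\bigr)^{1/2}
  \le-\frac y2I'+\frac It+Ct^{-q-1}.
\]
Together with \eqref{eq:I1}, we obtain $(1-3/t)I\le-(y/2)I'+Ct^{-q-1}$. Therefore
\[
  I'+\beta I\le Ct^{-q-2},\qquad
  \beta(t)=\frac2y\Bigl(1-\frac3t\Bigr)
  =\frac{q_t}t+O\Bigl(\frac{\log t}{t^2}\Bigr).
\]

Now $q_t=q+O(t/n)$ for $t\le n$, and $q_t=q'$ for $t\ge q'n/2$. It follows that
$\exp\int_{t_1}^t\beta\asymp\psi(t)/\psi(t_1)$. Integrating the differential
inequality gives
\[
  \psi(t)I(t)\le C\psi(t_1)I(t_1)+C\int_{t_1}^\infty\psi(s)s^{-q-2}\,ds
  \le C\psi(m).
\]
If $N\ge4t_1$, take $t=N/4$ in the inequality
$\int_Eu^2K^{-1}\dA\le2I(t)+2e^{2t}|E|$. This proves the claim. If $N<4t_1$,
then $\psi(m)/\psi(N)$ is bounded below, and Lemma~\ref{lem:energy} suffices.
\end{proof}

For $f=f^\mu=z+V_\mu$ we have $J_f=|Df|^2/K\le2+2|DV_\mu|^2/K$, and
$\|K^{1/2}\mu\|_2\le C$ by \eqref{eq:Kstar}. So the case $m=1$ gives
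\begin{equation}\label{eq:area}
  |f(E)|=\int_EJ_f\dA\le\frac C{\psi(N)}\qquad(E\subset B,\ |E|\le Ae^{-N}).
\end{equation}

\subsection{Sources of a single size}

\begin{proposition}[Orlicz--Sobolev bounds]\label{prop:atom}
Let $N\ge1$. Suppose that $H$ vanishes off a set $E\subset B$ with
$|E|\le Ae^{-N}$, and that $\|K^{1/2}H\|_2\le1$ and $\|H\|_\infty\le Ae^{2N}$.
With $b=a+1$,
\[
  \|V_H\|_{W_a(B)}\le
  \begin{cases}
    CN^{b/2} & \text{if }|b|<q',\\
    C\psi(N)^{-1/2} & \text{if }b<-q.
  \end{cases}
\]
\end{proposition}

\begin{proof}
Let $V=V_H$, let $v=K^{-1/2}V_z$ on $B$, and put $x_t=e^{1-t}$. We claim that for
$t\ge1$,
\begin{equation}\label{eq:two-sided}
  \int_0^{x_t}(v^*)^2\,dx\le C\frac{\psi(N)}{\psi(t)},\qquad
  \int_{x_t}^1(v^*)^2\,dx\le C\frac{\psi(t)}{\psi(N)} .
\end{equation}
The first bound is Proposition~\ref{prop:decay}.

For the second, let $g=\min\{|v|,v^*(x_t)\}\,\bar v/|v|$ where $v\ne0$, and
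$g=0$ elsewhere. Then
\[
  \|g\|_2^2=x_tv^*(x_t)^2+\int_{x_t}^1(v^*)^2\,dx,
\]
so $\|g\|_\infty\le e^{t/2}\|g\|_2$. The operator $\Beurling$ is symmetric for
the bilinear pairing $\int H_1H_2\dA$, and hence so is
$\Beurling\Res_\mu=\sum_{j\ge0}\Beurling(\mu\Beurling)^j$. With
$G=K^{-1/2}g$, it follows that
\[
  \|g\|_2^2\le\int_Bgv\dA=\int_EH\,\partial V_G\dA
  \le\|K^{-1/2}\partial V_G\|_{L^2(E)}
  \le C\|g\|_2\Bigl(\frac{\psi(t)}{\psi(N)}\Bigr)^{1/2}.
\]
The last step is Proposition~\ref{prop:decay} for $G/\|g\|_2$, with $m=t$. This
proves \eqref{eq:two-sided}.

Decompose $(0,1)$ into the intervals $(x_{2t},x_t)$ for $t=1,2,4,\dots$. Then
\eqref{eq:two-sided} gives
\[
  \|v\|_{[b]}^2\le C\sum_{t=1,2,4,\dots}t^b
  \min\Bigl\{\frac{\psi(t)}{\psi(N)},\frac{\psi(N)}{\psi(t)}\Bigr\}.
\]
By \eqref{eq:psi}, the sum is at most $CN^b$ if $|b|<q'$, and at most $C/\psi(N)$
if $b<-q$. Since $(V_z)^*(x)\le K^*(x/2)^{1/2}v^*(x/2)$, the bound
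\eqref{eq:Kstar} gives $\|V_z\|_{[a]}\le C\|v\|_{[b]}$.

Next, $H^*$ vanishes beyond $Ae^{-N}$. Use $\|H\|_2\le1$ for $x\ge e^{-5N}$ and
$H^*\le Ae^{2N}$ for smaller $x$. This gives $\|H\|_{[a]}^2\le CN^a$, which is
within the required bound in both cases. Hence $V_{\bar z}=\mu V_z+H$ obeys that
bound too. Finally,
$\|V\|_{L^1(B)}\le C\|V_{\bar z}\|_1\le C\|V_{\bar z}\|_{[a]}$.
\end{proof}

\section{Stability under changes on a small set}\label{sec:stability}

Fix $X$ and $q$ with $\sigma=\sigma_X(q)>0$ and $X\ne W_{-1-q}(B)$. The space
$W^{1,r}(B)$ with $r<2$ contains $W_{-2-q}(B)$, which has the same exponent
$\sigma=q$. So in the upper bounds we may assume that $X$ is $W_a(B)$ or
$C(\overline B)$. For $X=W_a(B)$ we choose $\delta$ so small that $b=a+1$
satisfies $|b|<q'$ or $b<-q$. For $X=C(\overline B)$ we take $\delta=1/2$. The
distortion may now be unbounded.

\begin{proposition}[Stability]\label{prop:stability}
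\leavevmode
\begin{enumerate}
\item[(i)] Let $K_{\mu_0},K_{\mu_1}\in\T_n$. Let $w\ge0$ be a function on $B$
with $|\{w>y\}|\le Me^{-y}$ for $y\ge1$. Suppose that $\mu_0=\mu_1$ on
$\{w\le n\}$ and that $d(\mu_0,\mu_1)\le\Gamma\log(ew/n)$ on $\{w>n\}$. Then
\[
  \|f^{\mu_1}-f^{\mu_0}\|_X\le C\,\Gamma n^{-\sigma}.
\]
\item[(ii)] Let $K_\mu\le\kappa\in\T_n$ and $\mu^T=\mu\chi_{\{\kappa\le T\}}$.
Then $f^\mu\in X$, and $f^{\mu^T}\to f^\mu$ in $X$ as $T\to\infty$.
\end{enumerate}
The constant $C$ and the rate of convergence depend only on $q,\delta,M,X$.
\end{proposition}

\begin{proof}
We first prove (i) for bounded distortions. Join $\mu_0(z)$ to $\mu_1(z)$ by the
constant-speed hyperbolic geodesic $\mu_s(z)$, $0\le s\le1$. This is a $C^1$ path
in the open unit ball of $L^\infty(\U)$. Hyperbolic disks are convex, so
$K_{\mu_s}\le\max\{K_{\mu_0},K_{\mu_1}\}$. Thus $K_{\mu_s}\in\T_n$ with $2M$ in
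place of $M$. It suffices to bound $V=\partial_sf^{\mu_s}$ for each fixed $s$.

Write $\mu=\mu_s$, $f=f^\mu$ and $K=K_\mu$. Then $V=V_H$ with $H=\dot\mu f_z$,
and
\[
  K^{1/2}|H|\le2\gamma J_f^{1/2},\qquad
  \gamma=\frac{|\dot\mu|}{1-|\mu|^2}=\tfrac12d(\mu_0,\mu_1).
\]
Put $N_i=2^in$ and define decreasing subsets of $B$ by
\[
  E_0=\{w>n\},\qquad
  E_i=E_0\cap\bigl(\{w>N_i\}\cup\{J_f>e^{N_i}\}\bigr)\quad(i\ge1).
\]
Since $\int_BJ_f\dA\le1$, we have $|E_i|\le(M+1)e^{-N_i}$. On
$E_i\setminus E_{i+1}$ we have $\gamma\le\Gamma(i+1)$ and $J_f\le e^{2N_i}$. By
\eqref{eq:area}, the functions $H_i=H\chi_{E_i\setminus E_{i+1}}$ therefore
satisfy
\[
  \|K^{1/2}H_i\|_2\le\lambda_i:=C\Gamma(i+1)\psi(N_i)^{-1/2},\qquad
  \|H_i\|_\infty\le Ce^{2N_i}\lambda_i .
\]
Here $\psi(N_i)=n^q2^{iq'}$, and $H=\sum_iH_i$ in $L^2$. Apply
Proposition~\ref{prop:atom} to $H_i/\lambda_i$ and sum. This gives
\begin{align*}
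  \|V\|_{W_a(B)}&\le C\sum_i\lambda_iN_i^{b/2}\le C\Gamma n^{-(q-b)/2}
    &&\text{if }|b|<q',\\
  \|V\|_{W_a(B)}&\le C\sum_i\lambda_i\psi(N_i)^{-1/2}\le C\Gamma n^{-q}
    &&\text{if }b<-q.
\end{align*}
For the uniform norm we use \eqref{eq:variation}, in which
$|\rho|\circ f=\gamma$. Since $\int_S|z-\zeta|^{-1}\dA(\zeta)\le C|S|^{1/2}$ for
every measurable $S$, we get
\[
  \|V\|_\infty\le C\Gamma\sum_i(i+1)|f(E_i)|^{1/2}\le C\Gamma n^{-q/2}.
\]
In each case the exponent of $n$ is $-\sigma$.

Next we prove (ii). By \eqref{eq:Kstar}, $\kappa$ satisfies \eqref{eq:class} with
$q'$ in place of $q$, for every choice of $\delta$ and $n$. For large $T<T'$, the
coefficients $\mu^T$ and $\mu^{T'}$ agree on $\{\kappa\le T\}$. Elsewhere their
distance is at most $\log\kappa\le\log T\cdot\log(e\kappa/T)$. Apply the case
already proved with $q'$ in place of $q$, with $w=q'\kappa$ and $n=q'T$, and with
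a larger $M$. Our choice of $\delta$ ensures that $\sigma_X(q')>0$ and
$X\ne W_{-1-q'}(B)$. We obtain
\[
  \|f^{\mu^{T'}}-f^{\mu^T}\|_X\le CT^{-\sigma_X(q')}\log T .
\]
So $f^{\mu^T}$ converges in $X$, and for the same reason in $W_{-1}(B)$. The
formula $f=z+\Cauchy(\dbar f)$ gives locally uniform convergence off
$\overline\U$. The limit lies in $W^{1,Q}_{\loc}(\C)$, solves the Beltrami
equation for $\mu$, and is $z+O(1/z)$. By Theorem~\ref{thm:david} it is $f^\mu$.

For the general case of (i), truncate both coefficients using
$\kappa=\max\{K_{\mu_0},K_{\mu_1}\}$. The truncated pair satisfies the same
hypotheses, and (ii) lets us pass to the limit.
\end{proof}

The next corollary is not used later. Its first assertion was proved in
\cite[Theorem~5.1]{AGRS} for exponents smaller than $q$.

\begin{corollary}[Critical area distortion]\label{cor:area}
Let $e^{qK_\mu}\in L^1(\U)$ and $f=f^\mu$. Then
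$\int_EJ_f\dA\le C\log^{-q}(e/|E|)$ for $E\subset B$. For every $\varepsilon>0$,
\[
  \frac{|Df|^2\log^{q-1}(e+|Df|)}{(\log\log(10+|Df|))^{1+\varepsilon}}\in L^1(B),
\]
and if $q=1$, then $|Df|^2\log^{-1-\varepsilon}(e+K_\mu)\in L^1(B)$.
\end{corollary}

\begin{proof}
Here $K_\mu\in\T_n$ for all $n$, with a fixed $M$. Apply \eqref{eq:area} to the
truncations of $\mu$ with $n=N=\log(e/|E|)$. Then use
Proposition~\ref{prop:stability}(ii) in $W^{1,1}(B)$ and Fatou's lemma.

The set $S_j=\{z\in B:2^j\le\log|Df|<2^{j+1}\}$, $j\ge1$, has area
$O(e^{-2^j})$. Since $|Df|^2=K_\mu J_f$, its part where $K_\mu\le6\cdot2^j/q$
contributes $O(j^{-1-\varepsilon})$ to the integral of the displayed function.
The rest of $S_j$ has area $O(e^{-6\cdot2^j})$, and the function is
$O(e^{5\cdot2^j})$ there. Both contributions are summable. For $q=1$, the set
$\{2^j\le K_\mu<2^{j+1}\}$ has area $O(e^{-2^j})$, so it contributes
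$O(j^{-1-\varepsilon})$ to the last integral.
\end{proof}

The two integrability statements are the principal-solution form of
\cite[Conjecture~5]{HPS}. In \cite{HPS} they are proved for radial maps, and for
general maps with $1+3q$ and $4$, respectively, in place of the $1$ in
$1+\varepsilon$.

\section{Variations of all orders}\label{sec:variations}

\begin{mainthm}\label{thm:main}
Let $0<q<\infty$, $\sigma=\sigma_X(q)>0$ and $X\ne W_{-1-q}(B)$. Suppose that
$\nu\in L^\Phi$ satisfies
\begin{equation}\label{eq:tail}
  |\{z\in B:K_\nu(z)>y\}|\le M_0e^{-qy}\qquad(y\ge0).
\end{equation}
Let $m>\sigma$ be an integer. There are $r,C>0$, depending only on $q,M_0,X,m$,
such that
\begin{equation}\label{eq:difference}
  \|\Delta_h^m\Sol(\nu)\|_X\le C\|h\|_\Phi^\sigma\qquad(\|h\|_\Phi\le r).
\end{equation}
If $\sigma$ is not an integer, there are also symmetric real $i$-linear maps
$A_i(\nu):(L^\Phi)^i\to X$ of norm at most $C$, for $1\le i<\sigma$, such that
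\begin{equation}\label{eq:taylor}
  \Bigl\|\Sol(\nu+h)-\Sol(\nu)-\sum_{1\le i<\sigma}\frac1{i!}A_i(\nu)[h,\dots,h]
  \Bigr\|_X\le C\|h\|_\Phi^\sigma\qquad(\|h\|_\Phi\le r).
\end{equation}
\end{mainthm}

By Chebyshev's inequality, a bound for $\int_\U e^{qK_\nu}\dA$ implies
\eqref{eq:tail}. So \eqref{eq:difference} contains the upper bound in
Theorem~\ref{C}.

\subsection{Holomorphic approximation}

Keep the hypotheses of the Main Theorem. Let $h_1,\dots,h_l$ lie in the unit ball
of $L^\Phi$. Write $|t|=\sum_i|t_i|$ for $t\in\C^l$, and put
$G(t)=\Sol(\nu+\sum_it_ih_i)$ for $t\in\R^l$.

\begin{lemma}[Dyadic decomposition]\label{lem:dyadic}
There are $\varepsilon,C>0$, depending only on $q,M_0,X,l$, and holomorphic maps
$g_j:\{t\in\C^l:|t|<\varepsilon2^{-j}\}\to X$, $j\ge1$, with $g_j(0)=0$ and
$\|g_j(t)\|_X\le C2^{-j\sigma}$, such that for every integer $N\ge0$,
\begin{equation}\label{eq:dyadic}
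  \Bigl\|G(t)-G(0)-\sum_{j=1}^Ng_j(t)\Bigr\|_X\le C2^{-N\sigma}
  \qquad(t\in\R^l,\ |t|<\varepsilon2^{-N}).
\end{equation}
\end{lemma}

\begin{proof}
Put $w=2+\max_i|h_i|$ on $B$, so that $|\{w>y\}|\le Ce^{-y}$. Let
$\varepsilon\le\min\{c_0,1\}$. For $j\ge0$ and $|t|<\varepsilon2^{-j}$, define
\[
  \mu_{j,t}=
  \begin{cases}
    \widetilde F_\nu\bigl(\sum_it_ih_i,\ \sum_it_i\overline{h_i}\bigr)
      &\text{on }\{w\le2^j\},\\
    F(\nu)&\text{elsewhere}.
  \end{cases}
\]
In particular, $\mu_{0,t}=\mu_{j,0}=F(\nu)$. By Lemma~\ref{lem:F},
\[
  d(\mu_{j,t},F(\nu))\le(\varepsilon/c_0)\min\{1,2^{-j}w\}\le1 .
\]
Hence the function
\[
  \kappa_j=K_\nu\exp\bigl((\varepsilon/c_0)\min\{1,2^{-j}w\}\bigr)
  +2\varepsilon2^{-j}w
\]
dominates $K_{\mu_{j,t}}$. For real $t$ it also dominates
$K_{\nu+\sum t_ih_i}$, by \eqref{eq:real-increment}.

We check that $\kappa_j\in\T_{2^j}$, with $M$ independent of $j$. Let $y\ge1$ and
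$\eta=\min\{1,2^{-j}y\}$, and note that $2^{-j}\le\eta$. At a point where
$w\le(1+q)y$, we have
\[
  \min\{1,2^{-j}w\}\le(1+q)\eta,\qquad 2^{-j}w\le(1+q)y\eta .
\]
If moreover $\kappa_j>y$ there, then
\[
  K_\nu>y\bigl(1-2\varepsilon(1+q)\eta\bigr)e^{-\varepsilon(1+q)\eta/c_0}
  \ge y(1-\delta\eta),
\]
provided $\varepsilon$ is small in terms of $q$ and $\delta$. Thus
$|\{\kappa_j>y\}|\le Ce^{-(1+q)y}+M_0e^{-qy(1-\delta\eta)}$, as required.

Let $G_j(t)=f^{\mu_{j,t}}$. For fixed $T$, the map
$t\mapsto\mu_{j,t}\chi_{\{\kappa_j\le T\}}$ is pointwise holomorphic and stays in
a ball of $L^\infty(\U)$ of radius less than one. It is therefore holomorphic
with values in $L^\infty(\U)$, and its principal solution is holomorphic with
values in $X$. By Proposition~\ref{prop:stability}(ii), these solutions converge
to $G_j$ uniformly in $t$. So $G_j$ is holomorphic.

Set $g_j=G_j-G_{j-1}$. The coefficients $\mu_{j,t}$ and $\mu_{j-1,t}$ agree on
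$\{w\le2^{j-1}\}$ and are at distance at most one elsewhere.
Proposition~\ref{prop:stability}(i) with $n=2^{j-1}$ gives the bound on $g_j$.

For real $t$ with $|t|<\varepsilon2^{-N}$, the coefficients $\mu_{N,t}$ and
$F(\nu+\sum t_ih_i)$ agree on $\{w\le2^N\}$. Elsewhere their distance is at most
$2\log(1+2^{-N}w)\le2\log(ew/2^N)$, by \eqref{eq:real-increment}. The same
proposition with $n=2^N$ gives \eqref{eq:dyadic}.
\end{proof}

\subsection{The Taylor expansion}

\begin{proof}[Proof of Main Theorem \ref{thm:main}]
By Cauchy's estimates, the derivatives of $g_j$ of order $i$ are bounded by
$C_i2^{j(i-\sigma)}$ on $\{|t|\le\varepsilon2^{-j-1}\}$.

For \eqref{eq:difference}, take $l=1$, $h_1=h/\|h\|_\Phi$ and $t=\|h\|_\Phi$.
Choose $N\ge0$ with $\varepsilon2^{-N-2}<mt\le\varepsilon2^{-N-1}$. Taking $m$-th
differences in \eqref{eq:dyadic} gives
\[
  \|\Delta_h^m\Sol(\nu)\|_X\le C2^{-N\sigma}+Ct^m\sum_{j\le N}2^{j(m-\sigma)}
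  \le Ct^\sigma .
\]

Now suppose $p<\sigma<p+1$ for an integer $p\ge0$, and let $l$ be arbitrary. Let
$P_j$ be the Taylor polynomial of $g_j$ at zero of degree $p$. The series
$P=G(0)+\sum_jP_j$ converges coefficientwise, and its nonconstant coefficients
are bounded by $C$. For real $t$ with
$\varepsilon2^{-N-2}<|t|\le\varepsilon2^{-N-1}$, we have
\begin{align*}
  \|G(t)-P(t)\|_X
  &\le C2^{-N\sigma}+\sum_{j\le N}\|g_j(t)-P_j(t)\|_X+\sum_{j>N}\|P_j(t)\|_X\\
  &\le C2^{-N\sigma}+C\sum_{j\le N}2^{-j\sigma}(2^j|t|)^{p+1}
       +C\sum_{j>N}2^{-j\sigma}(2^j|t|)^p\\
  &\le C|t|^\sigma .
\end{align*}

The case $l=1$ shows that each $h\in L^\Phi$ has an expansion
\[
  \Sol(\nu+th)=\Sol(\nu)+\sum_{i=1}^pt^ia_i(h)+O\bigl(|t|^\sigma\|h\|_\Phi^\sigma\bigr),
  \qquad\|a_i(h)\|_X\le C\|h\|_\Phi^i,
\]
with uniform constants. The coefficients $a_i(h)$ are unique. The case of general
$l$ therefore shows that $a_i$ is a homogeneous polynomial of degree $i$ on every
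finite-dimensional real subspace. Polarizing $i!\,a_i$ gives the bounded
multilinear map $A_i(\nu)$.
\end{proof}

\subsection{Regularity on open sets}

\begin{theorem}\label{thm:regularity}
If $\sigma_X(q(\nu_*))>k+\alpha$, then $\Sol$ is real $C^{k,\alpha}$ with values
in $X$ on a ball about $\nu_*$.

If $q(\nu)>1$, the derivative $V=D\Sol_\nu[\eta]$, taken in $W^{1,r}_{\loc}(\C)$
with $r<2$, solves
\[
  (\dbar-F(\nu)\partial)V=DF_\nu(\eta)\,\partial\Sol(\nu),\qquad V(z)=O(1/z).
\]
If $q(\nu)>3$, it is the unique solution of this problem in
$W^{1,2}_{\loc}(\C)$.
\end{theorem}

\begin{proof}
Choose $q<q(\nu_*)$ so that $X\ne W_{-1-q}(B)$ and $\sigma=\sigma_X(q)$ is a
noninteger larger than $k+\alpha$. Since $K_{\nu_*+h}\le K_{\nu_*}+2|h|$,
H\"older's inequality bounds $\int_Be^{qK_\nu}\dA$ uniformly on a ball about
$\nu_*$. This also shows that the set in Theorem~\ref{B} is open. Thus
\eqref{eq:taylor} holds uniformly on that ball.

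We conclude by the usual proof of the converse Taylor theorem; compare \cite{JZ}
and the Lipschitz estimate in \cite[Section~4]{Mat}. Let $p=\lfloor\sigma\rfloor$
and $A_0=\Sol$, and let $P_x$ be the polynomial in \eqref{eq:taylor} at the point
$x$. Take $x$ and $y=x+v$ in a smaller ball. For $\|h\|_\Phi\le\|v\|_\Phi$, both
$P_y(h)$ and $P_x(v+h)$ approximate $\Sol(y+h)$, so
\[
  \|P_y(h)-P_x(v+h)\|_X\le C\|v\|_\Phi^\sigma .
\]
If a polynomial of degree at most $p$ is bounded by $\beta$ on a ball of radius
$\varrho$, its $i$-th derivative at the center has norm at most
$C_p\beta\varrho^{-i}$. Hence, for $0\le i\le p$,
\[
  \Bigl\|A_i(x+v)-\sum_{j=i}^p\frac1{(j-i)!}
  A_j(x)[\underbrace{v,\dots,v}_{j-i},\,\cdot\,]\Bigr\|
  \le C\|v\|_\Phi^{\sigma-i}.
\]
So $DA_i=A_{i+1}$ for $i<p$, and $A_p$ is H\"older continuous of order
$\sigma-p$. This implies $C^{k,\alpha}$ regularity.

If $q(\nu)>1$, the curve $t\mapsto\Sol(\nu+t\eta)$ is differentiable at zero in
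$W^{1,3/2}(B)$. By dominated convergence, $t\mapsto F(\nu+t\eta)$ is
differentiable in $L^3(B)$. Differentiating the Beltrami equation in $L^1(B)$
gives the linearized equation. Differentiating $f=z+\Cauchy(\dbar f)$ gives the
normalization.

If $q(\nu)>3$, the first part gives $V\in W^{1,2}_{\loc}(\C)$. The difference $Z$
of two such solutions equals $\Cauchy Z_{\bar z}$, so
$\|Z_z\|_2=\|Z_{\bar z}\|_2=\|F(\nu)Z_z\|_2$. Since $|F(\nu)|<1$, this forces
$Z=0$.
\end{proof}

\section{The obstruction at the critical order}\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
Let $0<q<\infty$ and $\sigma=\sigma_X(q)>0$, and let $m\ge1$ be an integer.
\begin{enumerate}
\item[(i)] There are $M,c>0$ with the following property. For every small
$\tau>0$ there are $\nu,h\in L^\Phi$ with $\int_\U e^{qK_\nu}\dA\le M$,
$\|h\|_\Phi\le\tau$ and $\|\Delta_h^m\Sol(\nu)\|_X\ge c\tau^\sigma$.
\item[(ii)] There is $\nu_0\in L^\Phi$ with $\int_\U e^{qK_{\nu_0}}\dA<\infty$
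such that every neighborhood of $\nu_0$ contains a parameter $\nu$ with
$q(\nu)=q$ and
\[
  \limsup_{h\to0}\frac{\|\Delta_h^m\Sol(\nu)\|_X}{\|h\|_\Phi^\sigma}=\infty .
\]
These parameters do not depend on $m$ or $X$.
\end{enumerate}
\end{theorem}

\subsection{An explicit variation}

We now normalize so that $\overline\D\subset\U$, and write $z=e^{-t+i\theta}$.
Let $\kappa(t)$ be measurable with $1\le\kappa(t)\le C(1+t)$ for $t>0$. Define
\[
  \varrho(t)=\exp\Bigl(-\int_0^t\frac{ds}{\kappa(s)}\Bigr),\qquad
  f(z)=\varrho(t)e^{i\theta}\quad(0<|z|<1),
\]
with $f(0)=0$ and $f(z)=z$ for $|z|\ge1$. This is a homeomorphism in
$W^{1,1}_{\loc}$. In $\D$ it has distortion $\kappa(t)$, and
$|Df|=e^t\varrho(t)$. A Sobolev homeomorphism with exponentially integrable
distortion belongs to $W^{1,Q}_{\loc}$ \cite[Section~1]{AGRS}. Hence
$f=\Sol(\nu[\kappa])$, where
\[
  \nu[\kappa]=-\tfrac12\bigl(\kappa(t)-1/\kappa(t)\bigr)e^{2i\theta}\chi_\D .
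\]

\begin{lemma}\label{lem:explicit}
Let $n\ge4$. Suppose that $\kappa=1$ on $[n-1,n+1]$ and that
$\int_n^{2n}ds/\kappa\le C_0$. Put $\omega=n^{q/2}\varrho(n)$. Then there is
$h\in L^\Phi$ with $\|h\|_\Phi\asymp1/n$ and
\[
  \|\Delta_h^m\Sol(\nu[\kappa])\|_X\ge c\min\{\omega,\omega^2\}\,n^{-\sigma}.
\]
The constants depend only on $m,X,C_0$.
\end{lemma}

\begin{proof}
Let $R=\varrho(n)$ and $S=\{z:|z-e^{-n}|<e^{-n}/2\}$. The disk $S$ lies in the
annulus $|t-n|<1$, where $\nu[\kappa]=0$ and $f(z)=Re^nz$. So
$f(S)=\{|\zeta-R|<R/2\}$. Define a Lipschitz function by
\[
  Y(\zeta)=\overline{\zeta-R}\quad\text{on }f(S),\qquad
  Y(\zeta)=\frac{R^2}{4(\zeta-R)}\quad\text{elsewhere},
\]
and put $U=Y\circ f$. For $\xi\in\C$, the map $f+F(\xi)U$ belongs to
$W^{1,Q}_{\loc}$ and is $z+O(1/z)$. It solves the Beltrami equation with
coefficient $F(\xi)$ on $S$ and with the coefficient of $f$ elsewhere. By
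Theorem~\ref{thm:david},
\begin{equation}\label{eq:explicit}
  \Sol(\nu[\kappa]+\xi\chi_S)=\Sol(\nu[\kappa])+F(\xi)U .
\end{equation}
As $\xi\to+\infty$, the sum $\sum_{j=0}^m(-1)^{m-j}\binom mjF(j\xi)$ tends to
$(-1)^{m+1}$. Fix $\xi>0$ for which its modulus is at least $1/2$, and let
$h=\xi\chi_S$. Then $\|h\|_\Phi=\xi/\Phi^{-1}(1/|S|)\asymp1/n$, and
\eqref{eq:explicit} gives
$\|\Delta_h^m\Sol(\nu[\kappa])\|_X\ge\tfrac12\|U\|_X$.

It remains to estimate $U$ from below. Clearly $\|U\|_{C(\overline B)}=R/2$.
Stokes' formula gives $\int_B\dbar U\dA=\pi R^2/4$, so $\|U\|_X\ge cR^2$ for each
of the Sobolev targets.

For $n+1<t<2n$ we have $|f|\le R/e$, and hence $|Y'\circ f|\ge1/16$. Also
$\varrho(t)\ge e^{-C_0}R$ there. Thus $|DU|\ge cR/|z|$ on this annulus, which
implies
\[
  |DU|^*(x)\ge cRx^{-1/2}\qquad(e^{-3n}\le x\le e^{-2n-2}).
\]
Integration gives $\|U\|_{W_a(B)}\ge cRn^{(a+1)/2}$. Substituting
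$R=\omega n^{-q/2}$ in these three bounds proves the lemma.
\end{proof}

\subsection{Choice of the radial distortion}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $\kappa_0(t)=\max\{1,(2/q)(t-\log(1+t))\}$. Then
\[
  \int_0^\infty e^{q\kappa_0(t)-2t}\,dt<\infty,\qquad
  \int_0^n\frac{ds}{\kappa_0(s)}=\frac q2\log n+O(1).
\]
For (i), replace $\kappa_0$ by $1$ on $[n-1,n+1]$. This does not increase the
moment. Lemma~\ref{lem:explicit} applies with $\omega\ge c$ and with $C_0$
independent of $n$. Take $n$ to be a large constant multiple of $1/\tau$.

For (ii), let $n_j=\exp(\exp(j^2))$ and $\mathcal I=\bigcup_{j\ge1}[n_j-1,n_j+1]$.
For large $T$, and also for $T=\infty$, define
\[
  \kappa^T(t)=
  \begin{cases}
    1,&t\in\mathcal I,\\
    \kappa_0(t),&t\notin\mathcal I,\ t<T,\\
    (2t/q)(1-1/\log t)^{-1},&t\notin\mathcal I,\ t\ge T.
  \end{cases}
\]
The parameter $\nu_0=\nu[\kappa^\infty]$ has a finite moment of order $q$. Since
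$\kappa^T(t)\sim2t/q$ off $\mathcal I$, we have $q(\nu[\kappa^T])=q$. Moreover,
$|\nu[\kappa^T]-\nu_0|\le|\kappa^T-\kappa^\infty|$. The right side vanishes for
$t<T$ and is $o(t)$ uniformly in $T$. Hence $\nu[\kappa^T]\to\nu_0$ in $L^\Phi$
as $T\to\infty$.

For fixed finite $T$, the integrals $\int_{n_j}^{2n_j}ds/\kappa^T$ are bounded,
and
\[
  \int_0^{n_j}\frac{ds}{\kappa^T(s)}
  \le\frac q2(\log n_j-\log\log n_j)+2j+C_T .
\]
So Lemma~\ref{lem:explicit} applies at $n=n_j$ with
$\omega\ge c\exp(qj^2/2-2j)$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
Theorem~\ref{C} combines \eqref{eq:difference} with
Theorem~\ref{thm:obstruction}(i).

The first half of Theorem~\ref{B} is Theorem~\ref{thm:regularity}. For the second
half, take $\nu$ from Theorem~\ref{thm:obstruction}(ii). Suppose that a
polynomial of degree less than $m$ approximated $\Sol$ at $\nu$ with error
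$O(\|h\|_\Phi^\sigma)$. Then
$\|\Delta_h^m\Sol(\nu)\|_X=O(\|h\|_\Phi^\sigma)$, which is false.

For Theorem~\ref{A}, take $X=W^{1,2}(B)$, so that $\sigma_X(q)=(q-1)/2$. If
$\Lambda\ge4(k+\alpha)+2$, then $\sigma_X(q(\nu))>k+\alpha$ throughout
$\mathscr D_\Lambda$, and Theorem~\ref{B} applies. Otherwise $\mathscr D_\Lambda$
contains the parameter $\nu$ above for $q=2(k+\alpha)+1$. Regularity of class
$C^{k,\alpha}$ near $\nu$ would give a polynomial approximation with error
$O(\|h\|_\Phi^{k+\alpha})$, which is impossible. For $q=3$, the same argument
excludes Fr\'echet differentiability at $\nu$.
\end{proof}

Finally, the bad parameters in Theorem~\ref{thm:obstruction}(ii) accumulate at
$\nu_0$. Taking $q=5$ shows that $e^{5K_{\nu_0}}\in L^1(\U)$ does not imply
$C^{1,1}$ dependence in $W^{1,2}_{\loc}$ on any neighborhood of $\nu_0$.

\end{document}
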